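# Discrete peakons: ground states, multipeakons and parametric instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Klein–Gordon (KG) and discrete nonlinear Schrödinger (DNLS) chains in which Comech, Cuevas and Kevrekidis found the discrete peakon $e^{-a|n|}$. We show that both chains have exact multipeakon reductions of every size, and we find the whole spectrum of the linearization at the peakon. We then determine all DNLS ground states. The peakon is a global minimizer of the energy at fixed charge if and only if $a\ge\frac12\ln2$, and it is orbitally stable under small-energy perturbations for every $a>0$. In the KG chain, breathing peakons had been reported to be linearly stable. We prove that almost every one of them is linearly and nonlinearly unstable, with asymptotically $a^{-1}\ln N$ unstable modes among perturbations made of $2N+1$ peakons.

## I. Introduction

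Localized modes of nonlinear lattices are seldom known in closed form, so their stability is usually studied numerically or near a limiting regime [1]. The peakons of the Camassa–Holm equation are much better understood. They are explicit and orbitally stable, and their superpositions obey a finite system of ordinary differential equations [2, 3].

Comech, Cuevas and Kevrekidis [4] obtained a lattice peakon $e^{-a|n|}$ by combining a Kac–Baker interaction with a logarithmic nonlinearity. Their central stability result is that the DNLS peakon is a *local* constrained minimizer of the energy. The argument is given for $a=1$ and uses the numerically observed positivity of an infinite matrix. For the KG chain they constructed breathing peakons and argued that these are linearly stable. They left open whether a perturbed breathing peakon can pass its energy to other modes and later recover it.

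Here we solve the *global* minimization problem for every $a$, without numerical input. The answer is a sharp logarithmic Sobolev inequality on $\mathbb Z$, whose extremizer changes at $a=\frac12\ln2$. We also show that the linear stability conclusion of [4] fails for almost every breathing peakon. The transfer of energy does occur, and for $a\ge\frac12\ln2$ so does its return.

The continuum counterpart of the first result is the extremal property of Gaussians in the logarithmic Sobolev inequality [5, 6], and their related stability [7]. Our proof reduces the lattice problem to the two-point inequality of Diaconis and Saloff-Coste [8]. Sharp lattice inequalities of a different, nearest-neighbor type appear in [9]. The closest work to the second result is that of Koutvitsky and Maslov [10] on pulsons of the continuum logarithmic KG equation. They separated variables, obtained the same singular Hill equation as below, and charted its resonance zones numerically. We derive the asymptotics of these zones and count the lattice eigenvalues that fall into them.

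The paper is organized as follows. Section II introduces the model, its multipeakons and its linearized spectrum. Section III treats the DNLS chain, and Section IV the breathing peakons. Section V discusses higher dimensions and open questions.

## II. Model and Motivation

Fix $a>0$ and put
$$q=e^{-a},\qquad \gamma=(1-q^2)^{-1},\qquad \Lambda=\coth a,$$
$$(Ju)_n=\sum_{m\in\mathbb Z}q^{|n-m|}u_m,\qquad \Phi(z)=z\,(\Lambda-a^{-1}\ln|z|),\quad \Phi(0)=0 .$$
With the amplitude parameter scaled to one, the real KG chain and the DNLS chain of [4] are
$$\ddot u=Ju-\Phi(u),\tag{1}$$
$$i\dot u=\Phi(u)-Ju-u,\tag{2}$$
where $\Phi$ acts sitewise. The right-hand sides are log-Lipschitz on bounded subsets of $l^\infty$. By Osgood's criterion, solutions that are locally bounded in $l^\infty$ are unique and depend continuously on their data.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $l^2(\mathbb Z)$, and $\delta^k$ for the unit vectors. Let $p^k_n=q^{|n-k|}$, and let $p^{k+}$ and $p^{k-}$ be the restrictions of $p^k$ to $n\ge k$ and $n\le k$. The peakon $p=p^0$ has $\|p\|^2=\Lambda$ and $Jp=(\Lambda+|n|)p=\Phi(p)$. Hence $p$ solves (1) and $e^{it}p$ solves (2).

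Our starting point is that the cancellation behind this solution takes place in every geometric tail. Direct calculation gives
$$2\sinh a\,(J^{-1}z)_n=2\cosh a\;z_n-z_{n+1}-z_{n-1},\tag{3}$$
$$(Jp^{k+})_n=\gamma p^k_n+(n-k)p^{k+}_n,\tag{4}$$
$$\Phi(q^mz)=q^m\big(\Phi(z)+mz\big).\tag{5}$$
Define the multipeakon spaces $V_{j,k}=\operatorname{span}\{p^j,\dots,p^k\}$ and $V_N=V_{-N,N}$. Define also the self-adjoint operator
$$L=\Lambda+|n|-J .$$

**Theorem 1.** *(a) Every $V_{j,k}$ is invariant under (1) and (2), and the solutions in it are global.*

*(b) The spectrum of $L$ consists of the simple eigenvalue $0$, with eigenvector $p$, and the double eigenvalues $\Lambda+k$, $k=0,1,2,\dots$. The eigenvectors for $\Lambda+k$ are $v^k=p^{k+}-\gamma\delta^k$ and its mirror image.*

The space $V_{j,k}$ consists of all sequences with $u_{n+1}=qu_n$ for $n\ge k$ and $u_{n-1}=qu_n$ for $n\le j$. Indeed, it is contained in the space of such sequences and has the same dimension. For $u\in V_{j,k}$ and $n\ge k$, Eqs. (4) and (5) give
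$$(Ju)_n=q^{n-k}\big[(Ju)_k+(n-k)u_k\big],\qquad \Phi(u_n)=q^{n-k}\big[\Phi(u_k)+(n-k)u_k\big].$$
The difference is geometric, and the same holds on the left. Thus $Ju-\Phi(u)\in V_{j,k}$, and Peano's theorem gives solutions in this space. They are global because the vector field grows no faster than $\|u\|\ln\|u\|$.

By (4), $(Jv^k)_n=(n-k)v^k_n$. For $k\ge0$ we have $|n|=n$ on the support of $v^k$, so $Lv^k=(\Lambda+k)v^k$. The vector $p$, the vectors $v^k$ with $0\le k<N$, and their mirror images form a basis of $V_N$. The union of the $V_N$ contains all finitely supported sequences, so these eigenvectors are complete. This proves Theorem 1.

**Remark 1.** The matrix examined numerically in [4] is $L-\Lambda+p\otimes p$ at $a=1$. By Theorem 1, its eigenvalues are $0,0,0,1,1,2,2,\dots$.

## III. Analytical Results for the DNLS Chain

### A. Hamiltonian formulation

The sum of the energy and the charge $\frac12\|u\|^2$ is
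$$S(u)=\sum_nW(|u_n|)-\tfrac12(Ju,u),\qquad W(x)=\int_0^x\Phi(y)\,dy .$$
Equivalently,
$$4aS(u)=(2a\Lambda+1)\|u\|^2-\mathcal G(u),\qquad \mathcal G(u)=2a(Ju,u)+\sum_n|u_n|^2\ln|u_n|^2 .\tag{6}$$
By Fatou's lemma, $S:l^2\to(-\infty,+\infty]$ is lower semicontinuous. For $\lambda>0$,
$$\mathcal G(\lambda u)=\lambda^2\mathcal G(u)+\lambda^2\|u\|^2\ln\lambda^2 .\tag{7}$$
Moreover, $\lambda e^{it(\ln\lambda)/a}u$ solves (2) whenever $u$ does.

Multipeakon solutions conserve $\|u\|$ and $S$. The Cazenave–Haraux inequality [11],
$$\big|\operatorname{Im}\,[(z\ln|z|-w\ln|w|)(\bar z-\bar w)]\big|\le|z-w|^2,$$
shows that any two of them satisfy $\|u(t)-v(t)\|\le e^{|t|/a}\|u(0)-v(0)\|$. Approximating arbitrary data by their truncations, we obtain a global solution $u\in C(\mathbb R,l^2)$ with
$$\|u(t)\|=\|u(0)\|,\qquad S(u(t))\le S(u(0)).\tag{8}$$

### B. Ground states

A *ground state* is a minimizer of $S$ on a sphere $\|u\|=\mathrm{const}>0$. By (7), nonzero multiples of ground states are ground states.

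**Theorem 2.** *Let $a_*=\frac12\ln2$. The inequality*
$$2a\sum_{n,m}e^{-a|n-m|}u_n\bar u_m+\sum_n|u_n|^2\ln|u_n|^2\le 2a\coth a-\ln\coth a\tag{9}$$
*holds for all unit vectors $u\in l^2(\mathbb Z)$ if and only if $a\ge a_*$. Up to shifts and constant factors, the ground states are:*

- *for $a>a_*$, only $p$;*
- *for $a=a_*$, exactly $p$ and $p+\delta^0$;*
- *for $a<a_*$, only $p+(r_a-1)\delta^0$, where $r_a>1$ is the largest root of $r\ln r=a(r-1)(r+\Lambda-1)$.*

The proof has four steps.

*1. Existence and necessary conditions.* Let $C_a$ be the supremum of $\mathcal G$ on the unit sphere. There $\mathcal G(u)\le2a\|J\|+\ln\|u\|_\infty^2$, so $C_a$ is finite. By (7),
$$\Delta(u):=C_a\|u\|^2+\|u\|^2\ln\|u\|^2-\mathcal G(u)\ge0\quad\text{on } l^2.\tag{10}$$
The same upper bound shows that, after shifts and passage to a subsequence, a maximizing sequence $u^i$ has a weak limit $u$ with $\mu=\|u\|^2>0$.

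Split $u^i=y^i+z^i$, where $y^i$ is the restriction to $|n|\le N_i$, and $N_i\to\infty$ so slowly that $y^i\to u$ in $l^2$. Then $z^i\rightharpoonup0$ and $\mathcal G(u^i)=\mathcal G(y^i)+\mathcal G(z^i)+o(1)$. Now (10) gives $0\le\mu\ln\mu+(1-\mu)\ln(1-\mu)$, so $\mu=1$. The convergence is therefore strong, and $u$ is a maximizer.

All entries of $J$ are positive, so every ground state has constant phase, and we may assume $u\ge0$. We have $\Delta(u)=4aS(u)+h(\|u\|^2)$, where
$$h(M)=(C_a-2a\Lambda-1)M+M\ln M .$$
Rescale $u$ so that $h'(\|u\|^2)=0$. The first variation of $\Delta$ in finitely supported directions gives $Ju=\Phi(u)$. In particular, $u_n>0$ for all $n$. For real, finitely supported $v$, the second variation gives
$$H(v):=\sum_n\Phi'(u_n)v_n^2-(Jv,v)\ge-\frac{(u,v)^2}{a\|u\|^2}.\tag{11}$$

*2. The tails are geometric.* By (3),
$$\Phi(u_{n+1})+\Phi(u_{n-1})=2\cosh a\;\Phi(u_n)-2\sinh a\;u_n .\tag{12}$$
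By (5), the sequence $\tilde u_n=u_Nq^{n-N}$ also solves (12). Choose $N$ so large that $\Phi'>\coth(a/2)$ on $(0,\sup_{n\ge N}u_n]$.

The difference $d_n=\Phi(u_n)-\Phi(\tilde u_n)$ vanishes at $n=N$ and tends to zero as $n\to\infty$. If $|d_n|$ had a positive maximum over $n\ge N$, then at that point
$$2|d_n|\ge|d_{n+1}+d_{n-1}|>\big(2\cosh a-2\sinh a\tanh\tfrac a2\big)|d_n|=2|d_n| ,$$
which is impossible. So $u_n=\tilde u_n$ for $n\ge N$. The left tail is treated in the same way.

Thus $u$ is a multipeakon, and (11) extends by truncation to exponentially decaying $v$. In particular, *$H$ is not negative definite on any plane of such vectors*, since every plane contains a nonzero vector orthogonal to $u$.

*3. The core has at most one site.* Let $V_{j,k}$ be the smallest multipeakon space containing $u$. If $j=k$, then $u$ is a multiple of $p^k$. Suppose that $j<k$. Since $\Phi'(qx)=\Phi'(x)+1$, Eq. (4) gives
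$$H(p^{k+})=\gamma\big(\Phi'(u_k)-\gamma\big),\tag{13}$$
and similarly for $p^{j-}$.

First let $k=j+1$, and put $\theta=\ln(u_k/u_j)$. The stationary equations at $j$ and $k$ are
$$\Lambda-a^{-1}\ln u_j=\gamma(1+qe^{\theta}),\qquad \Lambda-a^{-1}\ln u_k=\gamma(1+qe^{-\theta}).$$
Since $2q\gamma=1/\sinh a$, their difference reads $\theta/a=\sinh\theta/\sinh a$. Hence $\theta\in\{0,\pm a\}$. Minimality of $V_{j,k}$ excludes $\pm a$. For $\theta=0$,
$$H(\xi p^{j-}+\eta p^{k+})=\gamma\left[\frac{(\xi-\eta)^2}{2\sinh a}-\frac{\xi^2+\eta^2}{a}\right].$$
This form is negative definite because $\sinh a>a$, so the case cannot occur.

Now let $k\ge j+2$. Comparing $u$ with the geometric continuation of its right tail in (12) at $n=k$, we get $\Phi(u_{k-1})=\Phi(u_k/q)$. The two arguments differ, by minimality. As $\Phi$ is strictly concave on $(0,\infty)$, $\Phi'$ is negative at the larger one. Set
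$$v=\begin{cases}\delta^{k-1}&\text{if } u_{k-1}>u_k/q,\\ p^{k+}/(q\gamma)&\text{if } u_{k-1}<u_k/q .\end{cases}$$
In the first case $H(v)=\Phi'(u_{k-1})-1<-1$. In the second case $\Phi'(u_k)<1$, and (13) with $\gamma-1=q^2\gamma$ again gives $H(v)<-1$. In both cases $(Jv)_n=q^{k-1-n}$ for $n\le k-1$.

The mirror construction gives $w$, supported in $n\le j+1$, with $H(w)<-1$ and $(Jw)_{j+1}=1$. Therefore $(Jv,w)=q^{k-j-2}\in(0,1]$. If $v$ and $w$ had disjoint supports, $H$ would be negative definite on their span.

It follows that $k=j+2$ and $v=w=\delta^{k-1}$. Then $u_j/q$ and $u_k/q$ both equal the smaller root of $\Phi(x)=\Phi(u_{k-1})$, so $u_j=u_k$. We conclude that every ground state is, up to a shift and a factor,
$$P_r=p+(r-1)\delta^0\quad\text{for some } r\ge1 .$$

*4. The remaining variable.* Put $b=\Lambda-1=2/(e^{2a}-1)$. Then $\|P_r\|^2=b+r^2$ and $(LP_r,P_r)=b(r-1)^2$. For multipeakons,
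$$\mathcal G(u)=2a\Lambda\|u\|^2-2a(Lu,u)+\sum_n|u_n|^2\ln(|u_n|^2/p_n^2).$$
Hence $\mathcal G(P_r/\|P_r\|)=2a\Lambda-\ln\Lambda+F(r)$, where
$$F(r)=\frac{r^2\ln r^2-2ab(r-1)^2}{b+r^2}-\ln\frac{b+r^2}{b+1},\qquad F(1)=0 .$$
Differentiation gives
$$F'(r)=\frac{4b(r-1)}{(b+r^2)^2}\left[\frac{r\ln r}{r-1}-a(r+b)\right].$$
The bracket equals $1-a\Lambda<0$ at $r=1$. It is strictly concave, because $\frac{r\ln r}{r-1}=\int_0^1\frac{r\,ds}{1-s+sr}$. So the only possible local maximum of $F$ in $(1,\infty)$ is at the larger zero of the bracket.

We now use [8, Theorem A.2]. For the two-point probability space with weights $\theta$ and $1-\theta$, it states that
$$\operatorname{Ent}(f^2)\le\frac{\ln((1-\theta)/\theta)}{1-2\theta}\operatorname{Var}(f),$$
with constant $2$ at $\theta=\frac12$. Take $\theta=1/(1+b)$ and $f=(r,1)$. The result is
$$(b+r^2)F(r)\le b(r-1)^2\left[\frac{\ln b}{b-1}-2a\right],\tag{14}$$
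and substitution shows that equality holds at $r=b$.

The numbers $\frac{\ln b}{b-1}$ and $2a=\ln(1+2/b)$ are averages of $1/x$ over two intervals centered at $(b+1)/2$, of lengths $|b-1|$ and $1$ respectively. By strict convexity, such an average increases with the length. Thus the bracket in (14) has the sign of $b-2$, which is the sign of $a_*-a$.

For $a>a_*$ we get $F<0$ on $(1,\infty)$. For $a=a_*$ we get $F\le0$, with equality exactly at $r=1$ and $r=2$. For $a<a_*$ we have $F(b)>0$, so the maximum is at $r_a$. This completes the proof of Theorem 2.

### C. Stability of one-site peakons

The peakon remains stable below the threshold $a_*$. Let $d(u)=\inf_\theta\|u-e^{i\theta}p\|$.

**Theorem 3.** *Let $a>0$ and $0<c<\coth a-1/a$. There is $\rho>0$ such that*
$$S(u)-S(p)\ge\tfrac c2\,d(u)^2\quad\text{whenever }\|u\|=\|p\|,\ d(u)\le\rho .\tag{15}$$
*Consequently, for each $\varepsilon>0$ there is $\delta>0$ such that every solution of (2) with $\|u(0)-p\|<\delta$ and $S(u(0))<S(p)+\delta$ satisfies $\sup_td(u(t))<\varepsilon$.*

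At $z\neq0$, the Hessian of $z\mapsto W(|z|)$ has eigenvalues $\Phi'(|z|)$ and $\Phi'(|z|)+1/a$. The function $\Phi'$ is decreasing and integrable at zero. Taylor's formula and $Jp=\Phi(p)$ therefore give
$$2\big[S(p+w)-S(p)\big]\ge\sum_n\Phi'(p_n+\|w\|)\,|w_n|^2-(Jw,w).$$

Suppose that (15) fails for every $\rho$. After a choice of phases, there are $w^i$ with $\rho_i=\|w^i\|\to0$ and $(w^i,p)=-\rho_i^2/2$, such that $y^i=w^i/\rho_i$ satisfies
$$\sum_n\Phi'(p_n+\rho_i)\,|y^i_n|^2-(Jy^i,y^i)<c .$$
The coefficients increase with $|n|$, are positive for large $i$, and converge to $\Lambda-1/a+|n|$. Hence the tails of the $y^i$ are uniformly small, and a subsequence converges in $l^2$ to a unit vector $y\perp p$. Fatou's lemma gives $(Ly,y)\le c+1/a<\Lambda$. This contradicts Theorem 1 and proves (15).

If $\|u(0)\|=\|p\|$, stability follows from (8), (15) and the continuity of $d(u(t))$. The general case reduces to this one by (7) and the scaling symmetry, with $\lambda=\|p\|/\|u(0)\|$. Theorem 3 is proved.

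**Remark 2.** In [4], stability is stated for all small $l^2$ perturbations. However, $S=+\infty$ on a dense subset of $l^2$, so the energy argument given there also needs a hypothesis on $S(u(0))$. We make no claim without it.

### D. Two-site peakons

The two-site peakon of [4] is the standing wave in $V_{0,1}$ with $u_0=u_1$.

**Theorem 4.** *The two-site DNLS peakon is orbitally unstable for every $a>0$.*

On $V_{0,1}$ we have $(Ju)_0=\gamma(u_0+qu_1)$ and $(Ju)_1=\gamma(u_1+qu_0)$. Hence $\theta=\ln(u_1/u_0)$ obeys the closed equation
$$i\dot\theta=\frac{\sinh\theta}{\sinh a}-\frac{\operatorname{Re}\theta}{a}.$$
The whole orbit of the two-site peakon corresponds to $\theta=0$. This point is a saddle, with eigenvalues $\pm\sqrt{a^{-1}\sinh a-1}\,/\sinh a$, which proves Theorem 4.

## IV. Breathing Peakons in the Klein–Gordon Chain

### A. General setup

In the time variable $s=t/\sqrt a$, Eq. (1) becomes
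$$u_n''=-a(Lu)_n+u_n\ln(|u_n|/p_n).$$
The breathing peakons of [4] are $u=g(s)p$, where $g''=g\ln|g|$ and $g$ oscillates with amplitude $A\in(0,1)$. We take $g(0)=0$, $g'(0)>0$, and denote the period by $2\pi/\omega$.

The linearized equation is $w''+(aL-1-\ln|g|)w=0$. In the direction of $p$ it has the periodic solution $g'p$, so both Floquet multipliers there equal one. By Theorem 1, the remaining directions give two copies of each of the Hill equations
$$-y''+\ln|g|\,y=\lambda_ky,\qquad \lambda_k=a(\Lambda+k)-1>0,\quad k\ge0 .\tag{16}$$
Let $Z_N(A)$ be the number of Floquet multipliers outside the unit circle, counted with multiplicity, for perturbations in $V_N$. Let $\mathcal U$ be the set of amplitudes for which some $Z_N(A)$ is positive.

**Theorem 5.** *Let $a>0$.*

*(a) The set $\mathcal U$ is open and has full measure in $(0,1)$. In fact, for almost every $A$,*
$$\lim_{N\to\infty}\frac{Z_N(A)}{\ln N}=\frac1a .$$

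*(b) For $A\in\mathcal U$, the breathing peakon is nonlinearly unstable. There are $N$, $\varepsilon>0$, and data in $V_N\times V_N$ arbitrarily close to those of $gp$, for which $(u,\dot u)$ reaches a distance greater than $\varepsilon$ from the plane $\mathbb Rp\times\mathbb Rp$.*

*(c) "Almost every" cannot in general be replaced by "every". For $a=1$, there are arbitrarily small amplitudes outside $\mathcal U$.*

**Remark 3.** The argument in [4] shows that the transverse linearization has imaginary spectrum at each frozen time. This does not control the Floquet multipliers, since it leaves room for parametric resonance.

We first record how the breather depends on $A$. Put $\ell=\ln(1/A)$ and $g=A\sin\phi$. Conservation of energy gives
$$\phi'^2=\ell+\kappa(\phi),\qquad \kappa(\phi)=\frac12+\tan^2\!\phi\,\ln|\sin\phi|=\frac12\sum_{j\ge1}\frac{\cos^{2j}\phi}{j(j+1)} .$$
In particular, $\frac14\cos^2\phi\le\kappa\le\frac12\cos^2\phi$. If $U_0$ denotes the time average of $\ln|g|$, then
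$$\frac\pi\omega=\int_0^\pi\frac{d\phi}{\sqrt{\ell+\kappa}},\qquad U_0=-\ell+\frac\omega\pi\int_0^\pi\frac{\ln\sin\phi}{\sqrt{\ell+\kappa}}\,d\phi .$$
Thus $\ell\le\omega^2\le\ell+\frac12$, and $\ell\mapsto\omega^2$ is an analytic diffeomorphism of $(0,\infty)$.

As $\ell\to0$, the last integral has a finite negative limit. Hence $U_0\to0$, while $U_0/\omega^2\to-\infty$. It follows that *$U_0$ is an analytic function of $\omega^2$ that is not affine*.

### B. Instability intervals

As a function of $\tau=\omega s$, the potential $U=\ln|g|$ is even, $\pi$-periodic and integrable. We use the standard description of the instability set for such potentials [12]. A multiplier lies outside the unit circle exactly when $\lambda$ is below the lowest Neumann eigenvalue on $[0,\pi]$, or lies in one of the *gaps*. The $n$-th gap, $n\ge1$, is the open interval between the Dirichlet eigenvalue $\lambda_n^+$ and the Neumann eigenvalue $\lambda_n^-$. Dirichlet eigenvalues are numbered from $1$ and Neumann eigenvalues from $0$.

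**Lemma 1.** *We have*
$$\lambda_n^\pm=\omega^2n^2+U_0\pm\frac{1+\eta_n^\pm}{2n}.$$
*Here $\eta_n^\pm\to0$ as $n\to\infty$ for fixed $A$, and also uniformly in $n\ge1$ as $A\to0$.*

Put $Q=(U-U_0)/\omega^2$ and $\lambda=U_0+\omega^2\nu^2$. Let $\|Q\|_1$ be the norm in $L^1(0,\pi)$. The Prüfer angle, defined by $\tan\theta=\nu y/y_\tau$, satisfies
$$\theta_\tau=\nu-\frac{Q}{2\nu}(1-\cos2\theta).$$
Take $\theta(0)=0$ in the Dirichlet case and $\theta(0)=\pi/2$ in the Neumann case. The $n$-th eigenvalue is determined by $\theta(\pi)-\theta(0)=n\pi$. As $Q$ has mean zero, this condition reads
$$2\pi\nu(\nu-n)=-\int_0^\pi Q\cos2\theta\,d\tau .\tag{17}$$

For $n\ge\|Q\|_1$, the intermediate value theorem gives a root with $|\nu-n|\le\frac12$. Then $\nu-n$ and $\vartheta=\theta-\theta(0)-n\tau$ are both $O(\|Q\|_1/n)$, with absolute constants. Since $\cos2\theta=\pm\cos(2n\tau+2\vartheta)$, we obtain
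$$\nu^2=n^2\mp\frac1\pi\int_0^\pi Q\cos2n\tau\,d\tau+O\big(\|Q\|_1^2/n\big).\tag{18}$$

For fixed $Q$ the error is in fact $o(1/n)$. Indeed, $\int_0^\tau Q\cos2\theta\to0$ uniformly in $\tau$, by the Riemann–Lebesgue lemma. So $\nu-n=o(1/n)$ and $\vartheta=-P/(2n)+o(1/n)$, where $P(\tau)=\int_0^\tau Q$. The contribution of $\vartheta$ to the integral in (17) is therefore
$$\pm\frac1n\int_0^\pi QP\sin2n\tau\,d\tau+o(1/n)=o(1/n).$$

It remains to find the Fourier coefficients of $U$. With $G=g/A$, write
$$U=-\ell+\ln|\sin\tau|+\ln(G/\sin\tau).$$
The function $G$ is $C^2$ with simple zeros at $\pi\mathbb Z$, so the last term is $C^1$ and $\pi$-periodic. Its coefficients are $o(1/n)$, whereas
$$\frac1\pi\int_0^\pi\ln(\sin\tau)\cos2n\tau\,d\tau=-\frac1{2n}.$$
This proves the assertion for fixed $A$.

As $A\to0$, the equation $\omega^2G_{\tau\tau}=-\ell G+G\ln|G|$, with $G(\pi/2)=1$ and $G_\tau(\pi/2)=0$, gives $G\to\sin\tau$ in $C^2$. Hence $\ln(G/\sin\tau)\to0$ in $C^1$, and $\|Q\|_1=O(\omega^{-2})$. The uniform assertion now follows from (18). Lemma 1 is proved.

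We can now prove Theorem 5(c). Since $g$ is a Dirichlet eigenfunction that is positive on $(0,\pi)$, we have $\lambda_1^+=0$. For small $A$, Lemma 1 then gives $\omega^2+U_0=-\frac12+o(1)$, and only the gaps with $n\ge2$ meet $\lambda>0$. Their centers are $(n^2-1)\omega^2-\frac12+o(1)$, uniformly in $n$.

Take $a=1$ and a large $\omega^2\in\frac12+\mathbb Z$. Modulo one, the gaps with even $n$ lie within $\frac14+o(1)$ of $0$. Those with odd $n\ge3$ lie within $\frac16+o(1)$ of $\frac12$. But $\lambda_k\equiv2/(e^2-1)$ modulo one, and $\frac14<2/(e^2-1)<\frac13$. So no $\lambda_k$ lies in a gap.

### C. Counting the resonances

The gap widths decay only like $1/n$, so their sum diverges. The next lemma turns this into a count. Its proof uses the variance method of metric number theory [13].

**Lemma 2.** *Let $\beta$ be smooth on an open interval, with $\beta''\ne0$ almost everywhere, and let $c>0$. For almost every $x$,*
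$$\#\{n\le N:\ \operatorname{dist}(n^2x+\beta(x),\mathbb Z)<c/n\}\sim2c\ln N .$$

Fix a smooth cutoff $\chi\ge0$ supported in a compact interval on which $\beta''\ne0$. Fix $R\ge1+2\max|\beta'|$, with the maximum taken over that interval, and an integer $K\ge1$. All indices $m,n$ below exceed a fixed $n_0>R+2c$.

Selberg's trigonometric polynomials of degree $Kn$ majorize and minorize the indicator of $(-c/n,c/n)$ modulo one, with $L^1$ error $1/(Kn+1)$ [14, Ch. 1]. Their means are $2c/n\pm1/(Kn+1)$, and all their coefficients are $O(1/n)$. We will show that for any $c_{nh}=O(1/n)$,
$$\int\chi\,|\Sigma_N|^2dx\lesssim\ln N,\qquad \Sigma_N=\sum_{n\le N}\sum_{h=1}^{Kn}c_{nh}\,e^{2\pi ih(n^2x+\beta(x))}.\tag{19}$$

This suffices. Along $N_i=\lceil e^{i^2}\rceil$, Eq. (19) gives $\sum_i\int\chi\,|\Sigma_{N_i}/\ln N_i|^2<\infty$. So $\Sigma_{N_i}=o(\ln N_i)$ almost everywhere on $\{\chi>0\}$. The count is monotone in $N$, and $\ln N_{i+1}/\ln N_i\to1$. Hence all limit points of its ratio to $\ln N$ lie within $1/K$ of $2c$, and $K$ is arbitrary.

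To prove (19), expand the square. By symmetry it is enough to bound the terms $|I|/(nm)$ with $m\le n$, $1\le h\le Kn$ and $1\le k\le Km$, where
$$I=\int\chi\,e^{2\pi i(rx-d\beta(x))}dx,\qquad r=hn^2-km^2,\qquad d=k-h .$$
Call a term *resonant* if $|r|\le R|d|$. For nonresonant terms, three integrations by parts give $|I|\lesssim|r|^{-3}$. For every term with $d\ne0$, van der Corput's second derivative test gives $|I|\lesssim|d|^{-1/2}$. We also have
$$h(n^2-m^2)=r+dm^2,\qquad k(n^2-m^2)=r+dn^2 .\tag{20}$$

*Terms with $m=n$.* Here $r=-dn^2$, so only $d=0$ is resonant. The total is $\lesssim\sum_{n\le N}1/n\lesssim\ln N$.

*Nonresonant terms with $m<n$.* Fix $m$, $r$ and $d$, noting that $|d|<|r|$. By (20), $h$ divides a fixed positive integer not exceeding $2|r|m^2$, and $h$ determines $n$ and $k$. The divisor bound leaves $O(|r|^{1/4}m^{1/2})$ choices. The total is
$$\lesssim\sum_mm^{-3/2}\sum_{r\ne0}|r|^{1+1/4-3}<\infty .$$

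*Resonant terms with $m<n$.* The first identity in (20) forces $d>0$. The second then gives
$$d\ge\frac{k(n-m)}{2n}.\tag{21}$$
Resonance is unaffected when $h$ and $k$ are divided by a common factor. The multiples $(jh,jk)$ of a coprime pair contribute $\sum_{j\le Km/k}(jd)^{-1/2}\lesssim\sqrt{m/(kd)}$ to $\sum|I|$. It remains to sum
$$\frac1{n\sqrt{mkd}}$$
over the resonant terms with $h$ and $k$ coprime.

First suppose that $k^2\ge n$. Resonance gives $|h/k-m^2/n^2|\le R/n^2$. Distinct fractions with denominators at most $Kn$ are at least $(Kn)^{-2}$ apart, so each $(m,n)$ admits $O(1)$ coprime pairs. By (21), $kd\ge(n-m)/2$. The total is
$$\lesssim\sum_{n\le N}\frac1n\sum_{m<n}\frac1{\sqrt{m(n-m)}}\lesssim\ln N .$$

Now suppose that $k^2<n$. Resonance gives $|n^2-km^2/h|\le RKm$, so each $(m,k,d)$ admits $O(1)$ values of $n>m$. The total is
$$\lesssim\sum_{m\le N}\frac1{\sqrt m}\sum_{k\ge1}\frac1{\max(m,k^2)}\sum_{0<d<k}\frac1{\sqrt{kd}}\lesssim\sum_{m\le N}\frac1m\lesssim\ln N .$$
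This proves (19) and Lemma 2.

To prove Theorem 5(a), set
$$x=\omega^2/a,\qquad \beta(x)=(U_0+1)/a-\Lambda .$$
The function $\beta$ is analytic and not affine, so Lemma 2 applies. Moreover,
$$\lambda_k-\omega^2n^2-U_0=a\big(k-n^2x-\beta(x)\big).$$

Fix $A$ and a rational $\epsilon\in(0,1)$. By Lemma 1, for large $n$ the $n$-th gap contains at most one $\lambda_k$, and then $k=n^2x+O(1)$. It contains one if $\operatorname{dist}(n^2x+\beta,\mathbb Z)<(1-\epsilon)/(2an)$. It contains none if this distance is at least $(1+\epsilon)/(2an)$.

Each $\lambda_k$ with $k<N$ occurs twice in $V_N$. Applying Lemma 2 and letting $\epsilon\to0$, we get for almost every $A$
$$Z_N(A)\sim\frac2a\ln\sqrt{N/x}\sim\frac1a\ln N .$$
Finally, $U$ depends continuously on $A$ in $L^1(0,\pi)$. The discriminant of each equation (16) is therefore continuous in $A$, and $\mathcal U$ is open.

### D. Nonlinear instability

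All sites pass through the singularity of the nonlinearity twice per period, so the linearization needs justification. For real $\xi$ we have $\big|(1+\xi)\ln|1+\xi|-\xi\big|\le C|\xi|^{3/2}$. Taking $\xi=f/g$ gives
$$\big|(g+f)\ln|g+f|-g\ln|g|-(1+\ln|g|)f\big|\le C|g|^{-1/2}|f|^{3/2}.$$
Fix $N$ with $Z_N(A)>0$. Write $u=gp+w$ with $w\in V_N$, and apply this bound with $f=w_n/p_n$. On $V_N$ the norm $\sup_n|w_n|/p_n$ is equivalent to $\|w\|$, so
$$w''+(aL-1-\ln|g|)w=\mathcal R,\qquad \|\mathcal R\|\le C_N|g|^{-1/2}\|w\|^{3/2}.\tag{22}$$
The factor $|g|^{-1/2}$ is periodic and locally integrable, which permits the usual bootstrap along the fastest growing mode.

Let $\sigma>0$ be the largest Floquet growth rate in $V_N$. By (16), there is a real solution $Y^0=(w^0,{w^0}')$ of the linearized equation, with both components orthogonal to $p$, such that $e^{-\sigma s}Y^0$ has period $2\pi/\omega$. Normalize $\|Y^0(0)\|=1$, and let $B=\max_se^{-\sigma s}\|Y^0(s)\|$. The linear propagator from $s'$ to $s\ge s'$ has norm at most $Ce^{5\sigma(s-s')/4}$.

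Let $Y=(w,w')$ solve (22) with $Y(0)=\delta Y^0(0)$. As long as $\|Y(s')\|\le2B\delta e^{\sigma s'}$ on $[0,s]$, Duhamel's formula gives
$$\|Y(s)-\delta Y^0(s)\|\le C\int_0^se^{5\sigma(s-s')/4}|g(s')|^{-1/2}(\delta e^{\sigma s'})^{3/2}ds'\le C_1(\delta e^{\sigma s})^{3/2}.$$
Choose $\eta>0$ with $C_1\sqrt\eta\le\frac12$. By continuity, the estimate holds as long as $\delta e^{\sigma s}\le\eta$.

Take $s_j=2\pi j/\omega$ and $\delta=\eta e^{-\sigma s_j}$, which tends to zero as $j\to\infty$. Then $\|Y(s_j)-\eta Y^0(0)\|\le\eta/2$. So at time $s_j$ the pair $(u,u')$ is at distance at least $\eta/2$ from $\mathbb Rp\times\mathbb Rp$. This completes the proof of Theorem 5.

### E. Return of the energy

**Theorem 6.** *Let $a\ge a_*$ and $A\in\mathcal U$, with $N$ and $\varepsilon$ as in Theorem 5(b). Let $\mathcal O$ be any open neighborhood in $V_N\times V_N$ of the data of the breathing peakon. Then $\mathcal O$ contains a set of positive measure of data whose solutions alternate infinitely often between visiting $\mathcal O$ and being farther than $\varepsilon$ from $\mathbb Rp\times\mathbb Rp$.*

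By (6), (7) and (9),
$$4aS(u)\ge\|u\|^2\big(1+\ln(\Lambda/\|u\|^2)\big).$$
The KG flow conserves $E=\frac12\|\dot u\|^2+S(u)$. Hence
$$\Omega=\{\|u\|^2<\Lambda,\ E<\Lambda/(4a)\}\subset V_N\times V_N$$
is open, bounded and invariant. It contains the breather, whose energy is $\Lambda A^2(1-\ln A^2)/(4a)$.

The flow preserves Lebesgue measure. Indeed, by uniqueness it is a locally uniform limit of the flows of mollified Hamiltonians. By Theorem 5(b), the data in $\mathcal O\cap\Omega$ that eventually get farther than $\varepsilon$ from the plane form a nonempty open set. By Poincaré's theorem, almost every point of this set is recurrent. Continuous dependence shows that each sufficiently close return is followed by another departure. This proves Theorem 6.

## V. Discussion

The invariance of geometric tails has given the multipeakons, the linearized spectrum and all ground states of the model of [4]. The equal spacing of that spectrum, together with the logarithmic singularity of the Hill potential, makes almost every breathing peakon unstable. The mode $v^k$ vanishes for $n<k$, so high resonances sit far out in the tail. This may explain why the instability was not seen in the simulations of [4].

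Two of the conclusions extend to the higher-dimensional setting asked about in [4]. On $\mathbb Z^D$, replace $\Lambda$ by $D\Lambda$ and $J$ by $J_1+\dots+J_D$, where $J_i$ acts along the $i$-th axis. Apply (10) on each line parallel to the first axis. If $v$ is the array of the norms of $u$ on these lines, then $(J_iu,u)\le(J_iv,v)$ for $i\ge2$. By induction, $\mathcal G\le DC_a$ on the unit sphere, with equality for products of ground states. Thus $e^{-a(|n_1|+\dots+|n_D|)}$ is a ground state exactly when $a\ge\frac12\ln2$. Also, $u\otimes p\otimes\dots\otimes p$ solves the $D$-dimensional KG equation whenever $u$ solves (1). So almost every breathing peakon is nonlinearly unstable in every dimension.

Two questions remain open. One is whether the exceptional breathers of Theorem 5(c) are nonlinearly stable. The other is whether Theorem 3 holds without the hypothesis on the energy.
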